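\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Extension of Kobayashi isometries]{Extension of Kobayashi isometries between the unit balls of complex Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every surjective isometry for the Kobayashi distance between the open unit balls of two complex Banach spaces is a biholomorphic automorphism followed by a real linear isometry which is complex linear on an $M$-summand and conjugate linear on the complementary summand. It suffices that the isometry be given between connected neighbourhoods of the origins. Nothing is assumed about the dimension, the smoothness or strict convexity of the norms, or the regularity of the map. It follows that a complex Banach space is a JB$^*$-triple if and only if its open unit ball is homogeneous as a metric space, and that this metric space then determines the triple product.
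\end{abstract}

\maketitle

\section{Introduction}

How much of the structure of a Banach space can be read from the distances in a bounded part of it? Mankiewicz \cite{Man} showed that the unit ball determines the real linear structure, and \emph{Tingley's problem} \cite{Ting} asked whether the unit sphere does. Positive answers were found for unital C$^*$-algebras by M. Mori and N. Ozawa \cite{MO}, and for JBW$^*$-triples in \cite{BCFP} and by O.F.K. Kalenda and A.M. Peralta \cite{KP}, who settled the remaining case of rank-2 Cartan factors. The problem has recently been solved for all real Banach spaces \cite{OAI}.\smallskip

For complex spaces, and for JB$^*$-triples in particular, these theorems leave part of the question unanswered, because the norm distance determines neither the complex structure nor the triple product. A real linear isometry of a complex Hilbert space need not preserve either of them. The norm distance cannot even tell whether a space is a JB$^*$-triple. For example, keep the norm of the rank-2 Cartan factor $M_2(\CC)$, and replace multiplication by $i$ with left multiplication by $\operatorname{diag}(i,-i)$. This gives a complex Banach space with the same unit sphere, and it is not a JB$^*$-triple, since the identity from $M_2(\CC)$ would otherwise be complex linear or conjugate linear by \cite{Dang}.\smallskip

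The open unit ball $D_X$ of a complex Banach space $X$ carries a second canonical distance, the \emph{Kobayashi distance} $k_X$, which coincides with the Carath\'eodory distance. W. Kaup and H. Upmeier \cite{KU} proved that the holomorphic structure of $D_X$ determines $X$, and Kaup \cite{Ka83} proved that $X$ is a JB$^*$-triple precisely when the group $\Aut(D_X)$ of biholomorphic automorphisms is transitive. The analogue of the Mazur--Ulam theorem in this setting would say that holomorphy can be dropped from these results, the metric space $(D_X,k_X)$ being enough.\smallskip

Whether Kobayashi isometries must be holomorphic up to conjugation has been studied for special domains. The known cases include finite products of Hilbert balls \cite{KR,Zw}, strongly convex and strictly convex domains in $\CC^n$ \cite{GS,An}, finite dimensional bounded symmetric domains \cite{KS,LW}, and the ball of the two-dimensional space $\ell_1^2$ \cite{Ed}. To our knowledge the answer for general unit balls was not known, even in finite dimension. Our main result provides it.

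\begin{theorem}\label{t main}
Let $X$ and $Y$ be complex Banach spaces, and let $U\subseteq D_X$ and $V\subseteq D_Y$ be connected open sets containing the respective origins. Let $F:U\to V$ be a surjection satisfying $k_Y(F(x),F(y))=k_X(x,y)$ for all $x,y\in U$. Then there exist $g\in\Aut(D_X)$, a decomposition $X=X_+\oplus^\infty X_-$ into closed complex subspaces, and a surjective real linear isometry $T:X\to Y$, complex linear on $X_+$ and conjugate linear on $X_-$, such that $F=T\circ g$ on $U$. Conversely, every map $T\circ g$ of this form is an isometry of $(D_X,k_X)$ onto $(D_Y,k_Y)$.
\end{theorem}

Thus $D_X$ and $D_Y$ are isometric if and only if $Y$ is complex linearly isometric to $X_+\oplus^\infty\overline{X_-}$ for some such decomposition. If $X$ has no non-trivial $M$-summand, every isometry is holomorphic or antiholomorphic. For JB$^*$-triples we obtain the following.

\begin{corollary}\label{c triples}
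\begin{enumerate}[$(a)$]
\item A complex Banach space $X$ is a JB$^*$-triple if and only if the surjective isometries of $(D_X,k_X)$ act transitively.
\item Let $E$ be a JB$^*$-triple and $Y$ any complex Banach space. Suppose $F$ is a Kobayashi isometry from a connected open subset of $D_E$ onto an open subset of $D_Y$ containing $0$. Then $Y$ is a JB$^*$-triple, and $F$ extends to $T\circ g$, where $g\in\Aut(D_E)$ and $T:E\to Y$ is a real linear triple isomorphism.
\end{enumerate}
\end{corollary}

Throughout, $\DD$ is the open unit disc and $B(x,r)$ is an open norm ball. Derivatives are real Fr\'echet derivatives. An \emph{isometry} between open subsets of unit balls is a surjection preserving the Kobayashi distances of the balls. The letters $C$ and $c$ denote positive constants which may change from line to line.\smallskip

Let us outline the proof. In Section~\ref{sec:2} we show that isometries are differentiable, so that the rotations of $D_Y$ can be transported to a vector field on $U$ whose flow is isometric. The main step, Theorem~\ref{t Killing}, says that every such field is a holomorphic polynomial. As in \cite{KU}, we split the field into Fourier components. Since it is only known to be Lipschitz, we need a regularity theorem for such fields (Proposition~\ref{p regularity}), after which the troublesome components are identified by rescaling in an ultrapower. In Section~\ref{sec:4} we move $F^{-1}(0)$ to the origin and find the $M$-decomposition.\smallskip

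Lemma~\ref{l midpoints} is a quantitative form of the reflection proof of the Mazur--Ulam theorem, due to Vogt and V\"ais\"al\"a \cite{Vogt,Vai}. In finite dimension, the differentiability in Proposition~\ref{p isometries} is a case of the Myers--Steenrod theorem in \cite{MT}. The rescaling argument follows the pattern of L. Simon's proof of the Schauder estimates \cite{Si}. The solution of Tingley's problem is not used. Our method depends on the rotations of the balls, and we claim nothing for general convex domains, or for isometries defined only on a Kobayashi sphere.

\section{Invariant metrics and Killing fields}\label{sec:2}

Let $\rho$ be the Poincar\'e distance on $\DD$, normalized by $\rho(0,r)=\operatorname{artanh}r$. For $x,y\in D_X$ and $v\in X$ put
$$k(x,y)=\sup_h\rho(h(x),h(y)),\qquad \kappa(x,v)=\sup_h|h'(x)v|,$$
where $h$ runs over the holomorphic maps $D_X\to\DD$. By Montel's theorem the first supremum is attained, and a function attaining it is called \emph{extremal} for $(x,y)$. In the second supremum one may require $h(x)=0$. Lempert's theorem, extended to Banach spaces by Dineen, Timoney and Vigu\'e \cite{Le,DTV}, states that
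\begin{equation}\label{eq Lempert}
\begin{aligned}
k(x,y)&=\inf\{\rho(0,\lambda):\varphi(0)=x,\ \varphi(\lambda)=y\},\\
\kappa(x,v)&=\inf\{1/t:t>0,\ \varphi(0)=x,\ \varphi'(0)=tv\},
\end{aligned}
\end{equation}
where $\varphi$ runs over the holomorphic maps $\DD\to D_X$. So $k$ is the Kobayashi distance. The two descriptions show that the distance on the ball of an $\ell_\infty$-sum of two spaces is the maximum of the two distances. Automorphisms and surjective complex linear or conjugate linear isometries clearly preserve $k$. This proves the converse part of Theorem~\ref{t main}.\smallskip

The Schwarz lemma gives $k(0,x)=\operatorname{artanh}\|x\|$ and $\kappa(x,x)=\|x\|/(1-\|x\|^2)$. We also have
$$\|x-y\|\le k(x,y)\le\int_0^1\kappa(x+t(y-x),y-x)\,dt,\qquad \|v\|\le\kappa(x,v)\le\frac{\|v\|}{1-\|x\|}.$$
As $k(x,y)\ge\sup_h|h(x)-h(y)|$, the Cauchy estimates yield, for $x,y,z$ of norm at most $1-\delta$,
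\begin{equation}\label{eq freezing}
\begin{aligned}
|\kappa(x,v)-\kappa(z,v)|&\le C_\delta\|x-z\|\,\|v\|,\\
|k(x,y)-\kappa(z,x-y)|&\le C_\delta(\|x-z\|+\|y-z\|)\,\|x-y\|.
\end{aligned}
\end{equation}

Let $N$ be a complex norm on $X$. A complex linear functional $\xi$ \emph{norms} $w\neq0$ if $|\xi|\le N$ and $\xi(w)=N(w)$. If moreover $N(w)=1$, we call $(w,\xi)$ a \emph{norming pair}. If $w(t)$ is a $C^1$ curve, then $N(w(t))$ is locally Lipschitz. At each point where it is differentiable and $w(t)\ne0$,
\begin{equation}\label{eq norm derivative}
\tfrac{d}{dt}N(w(t))=\Re\xi(w'(t))\quad\hbox{for every $\xi$ norming $w(t)$,}
\end{equation}
because $\Re\xi(w(\cdot))$ touches $N(w(\cdot))$ from below at $t$.\smallskip

The infima in \eqref{eq Lempert} need not be attained. We therefore fix a free ultrafilter on $\mathbb N$, take limits along it, and regard $X$ as a subspace of its ultrapower $\widehat X$. A Lipschitz map $Z:B(0,R)\to X$ has the extension $\widehat Z([x_n])=[Z(x_n)]$ to the corresponding ball of $\widehat X$.

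\begin{lemma}\label{l ultrapower}
\begin{enumerate}[$(a)$]
\item For $[x_n],[y_n]\in D_{\widehat X}$ we have $k([x_n],[y_n])=\lim k(x_n,y_n)$.
\item If $x\in D_X$ and $(v,\xi)$ is a norming pair for $\kappa(x,\cdot)$, there are holomorphic maps $\varphi:\DD\to D_{\widehat X}$ and $h:D_{\widehat X}\to\DD$ with $h\circ\varphi=\id$, $\varphi(0)=x$, $\varphi'(0)=v$ and $h'(x)|_X=\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given holomorphic maps $h_n:D_X\to\DD$ and $\varphi_n:\DD\to D_X$, the Cauchy estimates show that $h([z_n])=\lim h_n(z_n)$ and $\varphi(\lambda)=[\varphi_n(\lambda)]$ are holomorphic. By the maximum principle, each maps into the open disc or ball as soon as one of its values lies there. Extremal functions with $h_n(x_n)=0$ give one inequality in $(a)$, and almost extremal discs in \eqref{eq Lempert} give the other.

For $(b)$, the derivatives at $x$ of the holomorphic maps $D_X\to\DD$ vanishing at $x$ form an absolutely convex weak$^*$ compact set with support function $\kappa(x,\cdot)$. By the bipolar theorem this set contains $\xi$. Take all $h_n$ equal to a function with derivative $\xi$, and choose $\varphi_n$ with $\varphi_n(0)=x$ and $\varphi_n'(0)=(1-\frac1n)v$. Then $h\circ\varphi$ fixes $0$ with derivative $1$, so it is the identity.
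\end{proof}

The next two lemmata concern real Banach spaces. We write
$$\Delta^2_uf(x)=f(x+u)+f(x-u)-2f(x).$$

\begin{lemma}\label{l midpoints}
Let $0<\varepsilon\le\frac13$ and $u\neq0$. Suppose $f$ is defined on $B(x,50\|u\|)$, both $f$ and $f^{-1}$ are $(1+\varepsilon)$-Lipschitz, and the image of $f$ contains $B(f(x),25\|u\|)$. Then $\|\Delta^2_uf(x)\|\le72\,\varepsilon\|u\|$.
\end{lemma}

\begin{proof}
We may assume $x=0$, $f(0)=0$ and $\|u\|=1$. For $\|z\|\le9$ define
$$\psi(z)=-z,\qquad\sigma(z)=f^{-1}\big(f(u)+f(-u)-f(z)\big).$$
Both maps exchange $u$ and $-u$ and are their own inverses where defined, and $\sigma$ is $K$-Lipschitz for $K=(1+\varepsilon)^2$. Let $n\ge0$ be the largest integer with $K^{2^n}\le2$, so that $2^{-n}\le6\varepsilon$. Consider a word $w$ in $\psi,\sigma$ with at most $2^n$ letters $\sigma$. Since $w(u)=\pm u$, induction on the length shows that $w$ is defined and $2$-Lipschitz on $\{\|z\|\le3\}$, with values of norm at most $9$, and that $\|w(0)\|\le3$.

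Put $w_0=\sigma$ and $w_{j+1}=w_j\psi w_j$. The word $w_j$ is a palindrome with $2^j$ letters $\sigma$. For $j<n$ we thus have $w_j(w_{j+1}(0))=-w_j(0)$, and so
$$2\|w_j(0)\|=\|w_j(w_{j+1}(0))-w_j(0)\|\le K^{2^j}\|w_{j+1}(0)\|.$$
Hence $\|\sigma(0)\|\le2^{-n}K^{2^n}\|w_n(0)\|\le36\varepsilon$. Finally $f(u)+f(-u)=f(\sigma(0))$.
\end{proof}

\begin{lemma}\label{l second differences}
Let $0<\alpha\le1$, and let $f$ be $L$-Lipschitz on $B(x_0,2r)$. Suppose $\|\Delta_u^2f(x)\|\le M\|u\|^{1+\alpha}$ whenever $x\pm u$ lie in this ball. Then $f$ is differentiable on $B(x_0,r)$, and there
$$\|f'(x)-f'(y)\|\le C_\alpha(M+Lr^{-\alpha})\|x-y\|^\alpha.$$
\end{lemma}

\begin{proof}
Summing a geometric series shows that $T_xu=\lim_n2^n(f(x+2^{-n}u)-f(x))$ exists, and that $\|f(x+u)-f(x)-T_xu\|\le C_\alpha M\|u\|^{1+\alpha}$ for $\|u\|<r$. The map $T_x$ is $L$-Lipschitz and, by the hypothesis, preserves midpoints. So it is linear and equals $f'(x)$. If $\|x-y\|<r/2$, expand $f(y+u)-f(y)$ at $x$ and at $y$, with $\|u\|=\|x-y\|$, to get the estimate. Otherwise use $\|f'\|\le L$.
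\end{proof}

\begin{proposition}\label{p isometries}
Let $F:U\to V$ be an isometry between open subsets of $D_X$ and $D_Y$.
\begin{enumerate}[$(a)$]
\item If $B(x_0,\delta)\subseteq U$ and $B(F(x_0),\delta)\subseteq V$, then $F$ has a $C$-Lipschitz derivative on $B(x_0,r)$, where $C$ and $r>0$ depend only on $\delta$. Each $F'(x)$ is a real linear isometry of $(X,\kappa(x,\cdot))$ onto $(Y,\kappa(F(x),\cdot))$.
\item If $X=Y$, $U$ is connected, and $F(x_0)=x_0$, $F'(x_0)=\id$ for some $x_0$, then $F=\id$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ All constants here depend only on $\delta$. The maps $F$ and $F^{-1}$ are norm Lipschitz near $x_0$ and $F(x_0)$. Take $x$ close to $x_0$ and $u$ small, and give $X$ and $Y$ the norms $\kappa(x,\cdot)$ and $\kappa(F(x),\cdot)$. By \eqref{eq freezing}, $F$ and $F^{-1}$ are $(1+C\|u\|)$-Lipschitz on the balls of radius $50\kappa(x,u)$ about $x$ and $F(x)$. Lemma~\ref{l midpoints} gives $\|\Delta^2_uF(x)\|\le C\|u\|^2$, and Lemma~\ref{l second differences} applies. The same holds for $F^{-1}$, so $F'(x)$ is invertible, and it is isometric by \eqref{eq freezing}.\smallskip

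$(b)$ The map $F$ carries a small $k$-ball about $x_0$ onto itself, so $(a)$ applies to all the iterates $F^j$ with common constants. As $(F^j)'(x_0)=\id$, all the maps $F^j-\id$ are $\frac12$-Lipschitz on a fixed ball about $x_0$. For $x$ close to $x_0$ it follows that
$$\big\|F^{j+1}(x)-F^j(x)-(F(x)-x)\big\|\le\tfrac12\|F(x)-x\|.$$
Summing over $j<n$ gives $2\ge\|F^n(x)-x\|\ge\frac n2\|F(x)-x\|$ for all $n$, so $F(x)=x$. The set where $F(x)=x$ and $F'(x)=\id$ is therefore open, and it is also closed in $U$.
\end{proof}

A locally Lipschitz map $Z:U\to X$ on an open set $U\subseteq D_X$ will be called a \emph{Killing field} if
\begin{equation}\label{eq Killing}
\frac{d}{ds}\Big|_{s=0}\rho\big(h(x+sZ(x)),h(y+sZ(y))\big)=0
\end{equation}
for all $x\ne y$ in $U$ and every $h$ which is extremal for $(x,y)$. This condition is real linear in $Z$. A holomorphic field on $D_X$ is \emph{complete} if its flow is defined on $D_X$ for all real times. The flow then consists of automorphisms.

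\begin{lemma}\label{l Killing}
Let $Z:U\to X$ be locally Lipschitz, with local flow $\Phi_s$.
\begin{enumerate}[$(a)$]
\item $Z$ is a Killing field if and only if $k(\Phi_s(x),\Phi_s(y))$ is independent of $s$ for all $x,y\in U$.
\item If $Z$ is a Killing field, $U$ is connected, and $Z(x_0)=0$, $Z'(x_0)=0$ for some $x_0$, then $Z=0$.
\item Let $Z$ be a Killing field, and let $\varphi:\DD\to D_X$ and $h:D_X\to\DD$ be holomorphic with $h\circ\varphi=\id$ and $\varphi(r\DD)\subseteq U$. Then there are $\alpha\in\CC$ and $\beta\in\RR$ such that
$$u_Z(\lambda):=h'(\varphi(\lambda))Z(\varphi(\lambda))=\alpha+i\beta\lambda-\overline\alpha\lambda^2\qquad(|\lambda|<r).$$
\item Let $H:X\to X$ be a continuous complex polynomial. Suppose every non-zero $x\in D_X$ is normed by some $\xi$ with $|\Re\xi(H(x))|\le C(1-\|x\|)$. Then $H$ is complete on $D_X$, and hence a Killing field.
\end{enumerate}
\end{lemma}

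\begin{proof}
$(a)$ The function $k(\Phi_s(x),\Phi_s(y))$ is locally Lipschitz in $s$. If $h$ is extremal for $(\Phi_{s_0}(x),\Phi_{s_0}(y))$, the differentiable function $\rho(h\Phi_s(x),h\Phi_s(y))$ touches it from below at $s_0$. So the two derivatives agree whenever the first exists. This gives both implications.\smallskip

$(b)$ The flow fixes $x_0$, so it preserves small $k$-balls about $x_0$, and $\Phi_s'(x_0)=\id$ by Gronwall's inequality. Proposition~\ref{p isometries}$(b)$ shows that $Z=0$ near $x_0$. Now let $x\in U$ lie in the closure of the interior of the zero set of $Z$. For small $s$, the map $\Phi_s$ is an isometry from a fixed ball about $x$ onto an open set, and it is the identity on an open part of that ball. By the same proposition it is the identity on the ball. So the interior of the zero set is closed in $U$.\smallskip

$(c)$ The function $h$ is extremal for every pair $(\varphi(\lambda),\varphi(\mu))$. Hence the derivative of $\rho(\lambda+su_Z(\lambda),\mu+su_Z(\mu))$ at $s=0$ vanishes for $\lambda\ne\mu$. The polynomials in the statement generate M\"obius transformations, so they have the same property. Fix $\lambda_0\in(0,r)$. After subtracting one of these polynomials we may assume $u_Z(0)=0$. The pair $(0,\lambda_0)$ then gives $\Re u_Z(\lambda_0)=0$, so by subtracting $i\beta\lambda$ we may also assume $u_Z(\lambda_0)=0$. For non-real $\lambda$, the vector $u_Z(\lambda)$ is now orthogonal to the gradients of $\rho(\cdot,0)$ and $\rho(\cdot,\lambda_0)$, which are independent. By continuity $u_Z=0$.\smallskip

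$(d)$ By \eqref{eq norm derivative}, the logarithm of $1-\|x(t)\|$ is Lipschitz along each orbit. As $H$ is Lipschitz on $D_X$, the orbits exist in $D_X$ for all times.
\end{proof}

By Lemmas~\ref{l ultrapower}$(a)$ and \ref{l Killing}$(a)$, if $Z$ is a Lipschitz Killing field on $B(0,R)$, then $\widehat Z$ is a Killing field too.\smallskip

We record a consequence of $(c)$. Suppose that $P+Q$ and $i(P-Q)$ are Killing fields, and let $\alpha,\alpha'$ be the constants given for them by $(c)$. Then $u_P$ and $u_Q$ are complex polynomials of degree at most $2$. We have $2u_P(0)=\alpha-i\alpha'$, while the coefficient of $\lambda^2$ in $2u_Q$ is $-\overline\alpha-i\overline{\alpha'}$. Therefore
\begin{equation}\label{eq coefficient}
\hbox{the coefficient of $\lambda^2$ in $u_Q$ equals }-\overline{u_P(0)}.
\end{equation}

\section{Regularity of Killing fields and their structure near the origin}\label{sec:3}

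The following proposition is the analytic core of the paper. It passes from information on one component of a map along each line to regularity of the whole map.

\begin{proposition}\label{p regularity}
Let $A\ge1$. For $\|x\|<R$ let $N_x$ be complex norms on $X$ such that
$$\|v\|\le N_x(v)\le2\|v\|,\qquad|N_x(v)-N_y(v)|\le A\frac{\|x-y\|}R\|v\|.$$
Let $Z:B(0,R)\to X$ be $L$-Lipschitz. Assume that whenever $\|x\|\le R/2$ and $(v,\xi)$ is a norming pair for $N_x$, there is $s\in\CC$ with
\begin{equation}\label{eq slope}
\big|\xi(Z(x+\lambda v)-Z(x))-s\lambda\big|\le AL|\lambda|^2/R\qquad(\lambda\in\CC,\ |\lambda|\le R/8).
\end{equation}
Then $Z$ is differentiable on $B(0,R/8)$, and there
$$\|Z'(x)-Z'(y)\|\le CL\big(\|x-y\|/R\big)^{1/5},$$
where $C$ depends only on $A$.
\end{proposition}

\begin{proof}
By scaling we may take $R=L=1$. In view of Lemma~\ref{l second differences} it is enough to prove that
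\begin{equation}\label{eq aim}
\|Z(x_0+2y)-2Z(x_0+y)+Z(x_0)\|\le C\delta^{6/5}
\end{equation}
when $\|x_0\|<\frac14$ and $\delta=\|y\|$ is small. For $\delta$ bounded below, \eqref{eq aim} follows from the Lipschitz condition. Put
$$d=\sqrt\delta,\qquad N=N_{x_0},\qquad W(x)=Z(x+y)-Z(x),$$
so that $\|W\|\le\delta$.\smallskip

Fix a norming pair $(v,\xi)$ for $N$, and let $N(x-x_0)\le2d$. The norms $N_x$ and $N$ differ by a factor $1+O(d)$. The Bishop--Phelps--Bollob\'as theorem \cite{Bo} says that if a unit vector and a unit functional have pairing with real part greater than $1-\eta^2/4$, then they lie within $\eta$ of a norming pair. So there is a norming pair for $N_x$ within $C\sqrt d$ of $(v,\xi)$. Applying \eqref{eq slope} to that pair, and using that $Z$ is Lipschitz, we find $s(x)\in\CC$ with
$$\big|\xi(Z(x+tv)-Z(x))-s(x)t\big|\le C\sqrt d\;t\qquad(0\le t\le2d).$$
Let $a$ belong to $\Omega=\{x:N(x-x_0)<d\}$. Subtracting these estimates for $x=a+y$ and $x=a$ gives
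$$\big|\xi(W(a+tv)-W(a))-(s(a+y)-s(a))t\big|\le C\sqrt d\;t\qquad(0\le t\le2d).$$
The choice $t=d$ shows that $|s(a+y)-s(a)|\le C(\sqrt d+\delta/d)\le C\sqrt d$. Consequently, with $\varepsilon=C\sqrt d$,
$$|\xi(W(b)-W(a))|\le\varepsilon N(b-a)$$
for all $a\neq b$ in $\Omega$ and all $\xi$ norming $b-a$.\smallskip

By \eqref{eq norm derivative}, the local flow $\Psi_t$ of $W$ in $\Omega$ changes $N$-distances by a factor at most $e^{\varepsilon|t|}$. Suppose $N(x-x_0)+50N(u)<d$. For small $t>0$, Lemma~\ref{l midpoints} applies to $\Psi_t$, the condition on the image being ensured by $\Psi_{-t}$. Dividing by $t$ and letting $t\to0$ gives
$$N(\Delta_u^2W(x))\le72\,\varepsilon N(u).$$
Put $G(t)=W(x_0+ty)-W(x_0)$, and let $J$ be the largest integer with $200\cdot2^J\delta\le d$. Since $G(2t)-2G(t)=\Delta^2_{ty}W(x_0+ty)$, we have
$$\|2^{-j-1}G(2^{j+1})-2^{-j}G(2^j)\|\le C\varepsilon\delta\qquad(0\le j<J).$$
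As $\|G(2^J)\|\le2\delta$, it follows that
$$\|G(1)\|\le2^{1-J}\delta+CJ\varepsilon\delta\le C\delta\big(\delta^{1/2}+\delta^{1/4}\log(1/\delta)\big)\le C\delta^{6/5}.$$
This is \eqref{eq aim}.
\end{proof}

For the rest of this section fix $0<R_0\le\frac14$, and let $\mathcal K$ be the complex linear span of the Lipschitz Killing fields on $B(0,R_0)$.

\begin{lemma}\label{l slope}
Let $Q\in\mathcal K$ and $R\le R_0$. Suppose $Q$ is $L$-Lipschitz on $B(0,R)$ and $\|Q(0)\|\le LR$.
\begin{enumerate}[$(a)$]
\item The hypotheses of Proposition~\ref{p regularity} hold for $Q$, with $N_x=\kappa(x,\cdot)$ and an absolute constant $A$.
\item If $P+Q$ and $i(P-Q)$ are Lipschitz Killing fields on $B(0,R_0)$, then $\|P(x)\|\le64L/R$ for $\|x\|\le R/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions on the norms follow from Section~\ref{sec:2}. Let $\|x\|\le R/2$, let $(v,\xi)$ be a norming pair for $\kappa(x,\cdot)$, and take $\varphi$ and $h$ from Lemma~\ref{l ultrapower}$(b)$. The Schwarz lemma gives $\|\varphi(\lambda)-x\|\le2|\lambda|$, so $\|\varphi(\lambda)\|<R$ for $|\lambda|<R/4$. On this disc the function
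$$u(\lambda)=h'(\varphi(\lambda))\widehat Q(\varphi(\lambda))$$
is a polynomial $u_0+u_1\lambda+u_2\lambda^2$ by Lemma~\ref{l Killing}$(c)$, and it is bounded by $4LR$. Hence $|u_2|\le64L/R$. In case $(b)$ we have $|u_2|=|\xi(P(x))|$ by \eqref{eq coefficient}, and it suffices to choose $\xi$ norming $P(x)$.

For $(a)$, the Cauchy estimates give
$$\varphi(\lambda)=x+\lambda v+O(|\lambda|^2),\qquad h'(\varphi(\lambda))=h'(x)+\lambda\xi_1+O(|\lambda|^2),$$
where the implied constants and $\|\xi_1\|$ have absolute bounds. Therefore
$$u(\lambda)=\xi(Q(x+\lambda v))+\lambda\,\xi_1(Q(x))+O(L|\lambda|^2).$$
Since $u_0=\xi(Q(x))$, this is \eqref{eq slope} with $s=u_1-\xi_1(Q(x))$.
\end{proof}

In particular, every element of $\mathcal K$ is differentiable on $B(0,R_0/8)$. We say that $Q$ has \emph{weight} $m\in\mathbb Z$ if $Q(e^{i\theta}x)=e^{im\theta}Q(x)$ for all $x$ and $\theta$.

\begin{proposition}\label{p rescaling}
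Let $Q\in\mathcal K$ have weight $m\in\{2,3\}$, and let $\ell(r)$ be its Lipschitz constant on $B(0,r)$. Assume $\ell(r)\ge cr^{m-1}$ for all small $r$. Then there is a sequence $r_n\to0$ such that
$$Q_\infty([x_n])=\left[\frac{Q(r_nx_n)}{r_n\ell(r_n)}\right]$$
defines a non-zero continuous complex $m$-homogeneous polynomial $\widehat X\to\widehat X$.
\end{proposition}

\begin{proof}
Note that $Q(0)=0$. Put $\gamma=m-\frac12$ and $r_0=R_0/8$. For large $n$ choose $r_n\in[\frac1n,r_0]$ at which $\ell(r)/r^\gamma$ is at least half of its supremum over $[\frac1n,r_0]$. Since $\ell$ is bounded and $\ell(r)/r^\gamma\to\infty$ as $r\to0$, we have $r_n\to0$.

Let $Q_n(x)=Q(r_nx)/(r_n\ell(r_n))$. For fixed $M\ge1$ and large $n$, the map $Q_n$ is $2M^\gamma$-Lipschitz on $B(0,M)$. Lemma~\ref{l slope} and Proposition~\ref{p regularity}, with $R=8Mr_n$, show that $Q_n'$ is H\"older continuous on $B(0,M)$ with a constant independent of $n$. Hence $Q_\infty$ is well defined and of class $C^1$, and its derivative at $[x_n]$ is the operator $[Q_n'(x_n)]$. It has weight $m$, and its Lipschitz constant on $B(0,M)$ is at most $2M^\gamma$. It is not zero, because $\sup_{\|x\|<1}\|Q_n'(x)\|=1$ for every $n$.\smallskip

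Let $\mathcal S$ be the space of maps $f:\widehat X\to\widehat X$, Lipschitz on bounded sets, such that $\lambda\mapsto\xi(f(x+\lambda v))$ is holomorphic for every $x\in\widehat X$ and every norming pair $(v,\xi)$ of $\widehat X$. We claim that $Q_\infty\in\mathcal S$.

Let $S(x)$ be the conjugate linear part of $Q'(x)$. By \eqref{eq slope}, $\xi(Q'(x)(\lambda v))=s\lambda$ is complex linear in $\lambda$ for each norming pair $(v,\xi)$ of $\kappa(x,\cdot)$. Thus $\xi(S(x)v)=0$, and by \eqref{eq norm derivative} the operators $e^{tS(x)}$, $t\in\RR$, preserve $\kappa(x,\cdot)$. The norms $\kappa(r_nx_n,\cdot)$ tend to $\|\cdot\|$ uniformly on the unit sphere. Consequently the conjugate linear part $S_\infty$ of $Q_\infty'([x_n])$ generates a group of isometries of $\widehat X$. This implies $\Re\xi(S_\infty v)=0$ for all norming pairs of $\widehat X$. Replacing $(v,\xi)$ by $(e^{i\theta}v,e^{-i\theta}\xi)$ gives $\xi(S_\infty v)=0$. This is the Cauchy--Riemann equation for $\xi(Q_\infty(x+\lambda v))$, and the claim follows.\smallskip

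The space $\mathcal S$ is invariant under the operators $\Delta_yf=f(\cdot+y)-f$. If $f\in\mathcal S$ is $L$-Lipschitz on $B(0,R)$, the Cauchy estimates give \eqref{eq slope} for $f$, with $N_x=\|\cdot\|$ and an absolute constant $A$. By Proposition~\ref{p regularity}, for $\|y\|\le R/16$ the map $\Delta_yf$ has Lipschitz constant at most $CL(\|y\|/R)^{1/5}$ on $B(0,R/16)$.

Fix $y_1,\dots,y_{15}$ and apply this estimate fifteen times. For large $R$, the Lipschitz constant of $\Delta_{y_1}\cdots\Delta_{y_{15}}Q_\infty$ on $B(0,16^{-15}R)$ is $O(R^{\gamma-3})$. As $\gamma<3$, this map is constant. So all differences of $Q_\infty$ of order $16$ vanish, and a continuous map with this property is a real polynomial \cite{MaOr}. Its degree is at most $m$, because $\|Q_\infty(x)\|=O(\|x\|^{m+1/2})$ at infinity. On a finite dimensional complex subspace it is a sum of monomials $z^a\overline z^{\,b}$ with $|a|+|b|\le m$ and, by the weight, $|a|-|b|=m$. Hence $b=0$ and $|a|=m$, as required.
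\end{proof}

We can now describe all Killing fields defined near the origin.

\begin{theorem}\label{t Killing}
Let $Z$ be a Killing field on a connected open set $U\subseteq D_X$ containing $0$. Then $Z$ is the restriction of a complete holomorphic vector field on $D_X$ of the form $b+Ax+q(x)$. Here $b\in X$, the operator $A$ is complex linear, $q$ is a continuous complex $2$-homogeneous polynomial, and $q=0$ if $b=0$.
\end{theorem}

\begin{proof}
Choose $R_0\le\frac14$ such that $Z$ is Lipschitz on $B(0,R_0)\subseteq U$. As $Z$ is differentiable at $0$, we can write
$$Z(x)=b+Ax+Sx+o(\|x\|),$$
with $A$ complex linear and $S$ conjugate linear. On $B(0,R_0)$ define the fields
$$Z_m(x)=\frac1{2\pi}\int_0^{2\pi}e^{-im\theta}Z(e^{i\theta}x)\,d\theta\qquad(m\in\mathbb Z).$$
The field $Z_m$ has weight $m$. Up to $o(\|x\|)$ we have $Z_0(x)=b$, $Z_1(x)=Ax$, $Z_{-1}(x)=Sx$, and $Z_m(x)=0$ for all other $m$.

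Each $e^{-i\theta}Z(e^{i\theta}x)$ is a Killing field, and \eqref{eq Killing} is preserved under integration against $\cos n\theta$ and $\sin n\theta$. Therefore
$$Z_{1-n}+Z_{1+n}\quad\hbox{and}\quad i(Z_{1-n}-Z_{1+n})\qquad(n\ge0)$$
are Lipschitz Killing fields, and all $Z_m$ belong to $\mathcal K$. For $n\ge3$, Lemma~\ref{l Killing}$(b)$ gives $Z_{1-n}=Z_{1+n}=0$.

Given a norming pair $(a,\xi)$ of $X$, apply Lemma~\ref{l Killing}$(c)$ and \eqref{eq coefficient} to $\varphi(\lambda)=\lambda a$ and $h=\xi$. Taking the weights into account we obtain, for $0<r<R_0$,
\begin{equation}\label{eq radial}
\Re\xi(Z_1(ra))=0,\qquad\xi(Z_2(ra))=-r^2\,\overline{\xi(b)},\qquad\xi(Z_3(ra))=0.
\end{equation}

\emph{The case $n=0$.} By \eqref{eq radial}, $\Re\xi(Aa)=0$ for all norming pairs. So $Ax$ is a Killing field by Lemma~\ref{l Killing}$(d)$, and $Z_1(x)=Ax$ by Lemma~\ref{l Killing}$(b)$.\smallskip

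\emph{The case $n=2$.} Suppose $S\ne0$. Lemma~\ref{l slope}$(b)$, with $P=Z_{-1}$ and $Q=Z_3$, gives $\ell(r)\ge cr^2$ for small $r$. Proposition~\ref{p rescaling} then provides a non-zero complex $3$-homogeneous polynomial $Q_\infty$ on $\widehat X$. Every unit vector of $\widehat X$ is of the form $a=[a_n]$ with $\|a_n\|=1$, and it is normed by $\xi=[\xi_n]$, where $\xi_n$ norms $a_n$. By \eqref{eq radial}, $\xi(Q_\infty(a))=0$. Thus $Q_\infty$ is a Killing field by Lemma~\ref{l Killing}$(d)$, and it vanishes by Lemma~\ref{l Killing}$(b)$. This contradiction shows that $S=0$. Lemma~\ref{l Killing}$(b)$ now gives $Z_{-1}=Z_3=0$.\smallskip

\emph{The case $n=1$.} If $b=0$, then $Z_0=Z_2=0$ by Lemma~\ref{l Killing}$(b)$, and we put $q=0$. Let $b\ne0$. Lemma~\ref{l slope}$(b)$, with $P=Z_0$ and $Q=Z_2$, gives $\ell(r)\ge cr$. Let $r_n$ and $Q_\infty\neq0$ be given by Proposition~\ref{p rescaling}, and put $\tau=\lim r_n/\ell(r_n)<\infty$. For $a$ and $\xi$ as in the previous case, \eqref{eq radial} gives $\xi(Q_\infty(a))=-\tau\overline{\xi(b)}$, and hence
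$$\Re\xi\big(\tau b+Q_\infty(ra)\big)=\tau(1-r^2)\Re\xi(b)\qquad(0<r<1).$$
By Lemma~\ref{l Killing}$(d)$, $\tau b+Q_\infty$ is a Killing field on $D_{\widehat X}$. If $\tau=0$, Lemma~\ref{l Killing}$(b)$ would force $Q_\infty=0$. So $\tau>0$, and we put $q=Q_\infty/\tau$. The Killing field $\widehat Z_0+\widehat Z_2-(b+q)$ is $o(\|x\|)$ at the origin of $\widehat X$, so it is zero. Comparing weights gives $Z_0=b$ and $Z_2=q$ on the ball $B(0,R_0)$ of $X$. In particular $q(X)\subseteq X$.\smallskip

All the Fourier coefficients of $\theta\mapsto Z(e^{i\theta}x)$ are now known, and $Z$ coincides on $B(0,R_0)$ with $H(x)=b+Ax+q(x)$. By \eqref{eq radial} and homogeneity,
$$\Re\xi(H(ra))=(1-r^2)\Re\xi(b)\qquad(0<r<1)$$
for all norming pairs $(a,\xi)$ of $X$. So $H$ is complete by Lemma~\ref{l Killing}$(d)$. Finally $Z=H$ on $U$, by Lemma~\ref{l Killing}$(b)$ applied to $Z-H$.
\end{proof}

\section{Moving the origin and the end of the proof}\label{sec:4}

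The $M$-decomposition in Theorem~\ref{t main} will come from the following lemma.

\begin{lemma}\label{l M-summands}
Let $X=X_+\oplus X_-$ be a direct sum of closed complex subspaces such that $\|\alpha x_++\beta x_-\|=\|x_++x_-\|$ whenever $x_\pm\in X_\pm$ and $|\alpha|=|\beta|=1$. Assume that for some $r\in(0,1)$ every unit vector $a=a_++a_-$ satisfies
$$\kappa(ra,a_+-a_-)=\frac1{1-r^2}.$$
Then $X=X_+\oplus^\infty X_-$.
\end{lemma}

\begin{proof}
Fix unit vectors $e_\pm\in X_\pm$, and put $N(s,t)=\|se_++te_-\|$ for $s,t>0$. This function is convex, positively homogeneous, non-decreasing and $1$-Lipschitz in each variable, and $N(s,t)\ge\max(s,t)$. At a point of differentiability where one partial derivative vanishes, Euler's identity gives $N(s,t)\le\max(s,t)$. Points of differentiability are dense, so it suffices to show that the two partial derivatives are never both positive.

Suppose they are. We then have a unit vector $a=a_++a_-$ such that $(s,t)\mapsto\|sa_++ta_-\|$ is differentiable at $(1,1)$, with partial derivatives $p_+,p_->0$. Put
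$$m(\lambda)=\frac{\lambda+r}{1+r\lambda},\qquad f_+(\lambda)=\frac{\lambda^2}{2rp_+(\lambda+r)},\qquad f_-(\lambda)=\frac{-\lambda^2}{2rp_-(\lambda-r)},$$
and, for $\varepsilon>0$,
$$\psi(\lambda)=m(\lambda)(1+\varepsilon f_+(\lambda))\,a_++m(-\lambda)(1+\varepsilon f_-(\lambda))\,a_-.$$
The poles at $\pm r$ cancel, so $\psi$ is holomorphic near $\overline\DD$. Also $\psi(0)=ra$ and $\psi'(0)=(1-r^2)(a_+-a_-)$. For $|\lambda|=1$ we have $|m(\pm\lambda)|=1$, and hence, uniformly in $\lambda$,
$$\|\psi(\lambda)\|=1+\varepsilon\Re(p_+f_++p_-f_-)(\lambda)+o(\varepsilon)=1-\varepsilon\Re\frac1{1-r^2\overline\lambda{}^2}+o(\varepsilon).$$
The last real part is at least $\frac12$. For small $\varepsilon$, therefore, $\psi$ maps a disc of radius greater than $1$ into $D_X$. By \eqref{eq Lempert}, $\kappa(ra,a_+-a_-)<1/(1-r^2)$, which is a contradiction.
\end{proof}

We shall use the theorem of Kaup and Upmeier \cite{KU} that the orbit of $0$ under $\Aut(D_X)$ equals $D_X\cap X_s$ for a closed complex subspace $X_s$ of $X$.

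\begin{proof}[Proof of Theorem~\ref{t main}]
The converse part was proved in Section~\ref{sec:2}. By Proposition~\ref{p isometries}$(a)$, applied to $F$ and $F^{-1}$, the field
$$Z(x)=F'(x)^{-1}(iF(x))\qquad(x\in U)$$
is locally Lipschitz. Its local flow is $F^{-1}(e^{i\theta}F(x))$, so it is a Killing field. By Theorem~\ref{t Killing} it extends to a complete holomorphic field, with flow $g_\theta\in\Aut(D_X)$.\smallskip

Let $p=F^{-1}(0)$. Near $p$ we have $g_\theta(x)=F^{-1}(e^{i\theta}F(x))$ for all $\theta$. Thus $g_\theta(p)=p$ and $g_\theta'(p)=F'(p)^{-1}e^{i\theta}F'(p)$. The holomorphic map
$$G:D_X\to D_X,\qquad G(x)=\frac1{2\pi}\int_0^{2\pi}g_\theta(x)\,d\theta,$$
therefore satisfies $G(p)=p$ and $G'(p)=0$. If $\varphi:\DD\to D_X$ and $h:D_X\to\DD$ are holomorphic with $\varphi(0)=p$ and $h(p)=0$, then $h\circ G\circ\varphi$ has a double zero at $0$. The Schwarz lemma and \eqref{eq Lempert} give
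$$\tanh k(G(x),p)\le\tanh^2k(x,p),$$
so $G^n(0)\to p$. The set $D_X\cap X_s$ is invariant under each $g_\theta$, hence under $G$, and so $p\in D_X\cap X_s$. There is thus an automorphism sending $0$ to $p$. After composing $F$ with it we may assume that $F(0)=0$.\smallskip

Now $\|F(x)\|=\|x\|$ on $U$, and $T=F'(0)$ is a real linear isometry of $X$ onto $Y$. The field $Z$ of the new map vanishes at $0$, and its derivative there is $A=T^{-1}iT$. By Theorem~\ref{t Killing}, $A$ is complex linear and $Z(x)=Ax$. As $A^2=-\id$, the space $X$ is the direct sum of the closed complex subspaces
$$X_\pm=\{x\in X:Ax=\pm ix\}.$$
The map $T$ is complex linear on $X_+$ and conjugate linear on $X_-$. The operators $e^{\theta A}=T^{-1}e^{i\theta}T$ are isometries, and together with the scalar rotations they show that the norm is invariant under independent rotations of $X_+$ and $X_-$. Moreover, for $x\in U$,
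$$\kappa(x,Ax)=\kappa(F(x),iF(x))=\frac{\|x\|}{1-\|x\|^2}.$$
Taking $x=ra$, with $r$ small and $\|a\|=1$, gives the hypothesis of Lemma~\ref{l M-summands}. Hence $X=X_+\oplus^\infty X_-$.

By the converse part of the theorem, $T$ is an isometry of $(D_X,k_X)$ onto $(D_Y,k_Y)$. The isometry $T^{-1}\circ F$ fixes $0$ and has derivative $\id$ there. Proposition~\ref{p isometries}$(b)$ gives $F=T$ on $U$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c triples}]
We use two results of Kaup \cite{Ka83}: $X$ is a JB$^*$-triple if and only if $\Aut(D_X)$ is transitive, and surjective complex linear isometries between JB$^*$-triples preserve triple products.

$(a)$ Automorphisms are isometries, which gives one implication. Conversely, suppose that the isometries act transitively. Given $x\in D_X$, choose an isometry $F$ with $F(x)=0$, and write $F=T\circ g$ as in Theorem~\ref{t main}. Then $g(x)=0$, so $\Aut(D_X)$ is transitive.

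$(b)$ After composing with an automorphism of $D_E$ we may assume that the domain of $F$ contains $0$. Its image is connected, so Theorem~\ref{t main} gives $F=T\circ g$ and $E=E_+\oplus^\infty E_-$. The $M$-summands $E_\pm$ are triple ideals \cite{BT}. Hence $E_+\oplus^\infty\overline{E_-}$, with the triple product of $E$, is again a JB$^*$-triple, and $T$ is a complex linear isometry from it onto $Y$. So $Y$ is a JB$^*$-triple and $T$ preserves the triple product.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S.M. Antonakoudis, Isometric disks are holomorphic, \emph{Invent. Math.} \textbf{207} (2017), 1289--1299.

\bibitem{BT} T. Barton, R.M. Timoney, Weak$^*$-continuity of Jordan triple products and its applications, \emph{Math. Scand.} \textbf{59} (1986), 177--191.

\bibitem{BCFP} J. Becerra-Guerrero, M. Cueto-Avellaneda, F.J. Fern\'andez-Polo, A.M. Peralta, On the extension of isometries between the unit spheres of a JBW$^*$-triple and a Banach space, arXiv:1808.01460.

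\bibitem{Bo} B. Bollob\'as, An extension to the theorem of Bishop and Phelps, \emph{Bull. London Math. Soc.} \textbf{2} (1970), 181--182.

\bibitem{Dang} T. Dang, Real isometries between JB$^*$-triples, \emph{Proc. Amer. Math. Soc.} \textbf{114} (1992), 971--980.

\bibitem{DTV} S. Dineen, R.M. Timoney, J.-P. Vigu\'e, Pseudodistances invariantes sur les domaines d'un espace localement convexe, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) \textbf{12} (1985), 515--529.

\bibitem{Ed} A. Edigarian, Isometries in the diamond, preprint.

\bibitem{GS} H. Gaussier, H. Seshadri, Totally geodesic discs in strongly convex domains, \emph{Math. Z.} \textbf{274} (2013), 185--197.

\bibitem{KP} O.F.K. Kalenda, A.M. Peralta, Extension of isometries from the unit sphere of a rank-2 Cartan factor, arXiv:1907.00575.

\bibitem{Ka83} W. Kaup, A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces, \emph{Math. Z.} \textbf{183} (1983), 503--529.

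\bibitem{KU} W. Kaup, H. Upmeier, Banach spaces with biholomorphically equivalent unit balls are isomorphic, \emph{Proc. Amer. Math. Soc.} \textbf{58} (1976), 129--133.

\bibitem{KS} S.-Y. Kim, A. Seo, Holomorphicity of totally geodesic Kobayashi isometry between bounded symmetric domains, preprint, 2022.

\bibitem{KR} T. Kuczumow, W.O. Ray, Isometries in the Cartesian product of $n$ unit open Hilbert balls with a hyperbolic metric, \emph{Ann. Mat. Pura Appl.} \textbf{152} (1988), 359--374.

\bibitem{LW} B. Lemmens, C. Walsh, Carath\'eodory distance-preserving maps between bounded symmetric domains, preprint.

\bibitem{Le} L. Lempert, La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule, \emph{Bull. Soc. Math. France} \textbf{109} (1981), 427--474.

\bibitem{Man} P. Mankiewicz, On extension of isometries in normed linear spaces, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} \textbf{20} (1972), 367--371.

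\bibitem{MT} V.S. Matveev, M. Troyanov, The Myers--Steenrod theorem for Finsler manifolds of low regularity, \emph{Proc. Amer. Math. Soc.} \textbf{145} (2017), 2699--2712.

\bibitem{MaOr} S. Mazur, W. Orlicz, Grundlegende Eigenschaften der polynomischen Operationen I, II, \emph{Studia Math.} \textbf{5} (1934), 50--68 and 179--189.

\bibitem{MO} M. Mori, N. Ozawa, Mankiewicz's theorem and the Mazur--Ulam property for C$^*$-algebras, \emph{Studia Math.} \textbf{250} (2020), 265--281.

\bibitem{OAI} OpenAI, A positive solution to Tingley's problem, preprint, September 2026, github.com/openai/math.

\bibitem{Si} L. Simon, Schauder estimates by scaling, \emph{Calc. Var. Partial Differential Equations} \textbf{5} (1997), 391--407.

\bibitem{Ting} D. Tingley, Isometries of the unit sphere, \emph{Geom. Dedicata} \textbf{22} (1987), 371--378.

\bibitem{Vai} J. V\"ais\"al\"a, A proof of the Mazur--Ulam theorem, \emph{Amer. Math. Monthly} \textbf{110} (2003), 633--635.

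\bibitem{Vogt} A. Vogt, Maps which preserve equality of distance, \emph{Studia Math.} \textbf{45} (1973), 43--48.

\bibitem{Zw} W. Zwonek, A note on Carath\'eodory isometries, \emph{Arch. Math.} \textbf{60} (1993), 167--176.

\end{thebibliography}

\end{document}
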